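\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{C_{\textup{P-MAC}}}
\allowdisplaybreaks[1]

\begin{document}

\title{The Private Capacity Region of Quantum Multiple-Access Channels, One Transmitter at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
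\maketitle

\begin{abstract}
Chou gave a regularized formula for the private classical capacity region of a quantum multiple-access channel with any number of transmitters. We give a short proof of this formula, under the original maximal error and maximal indistinguishability criteria, whose only coding ingredients are the single-user packing and covering lemmas. The transmitters are encoded one at a time, each over many blocks of the code built so far, and only entropies are tracked. After the last step, every transmitter can use an ordinary point-to-point wiretap code. The proof needs no multi-user decoding, covering, hashing, or source coding theorem. It also shows that the capacity region is a regularized union of rectangles.
\end{abstract}

\section{Introduction}

The private classical capacity of a point-to-point quantum channel was determined in \cite{cai,devetak}, and the classical capacity region of a quantum multiple-access channel in \cite{winter}. Chou \cite{chou} combined the two settings and gave a regularized expression of the private capacity region for any number $L$ of transmitters. This paper is a simpler proof of that theorem.

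The difficulty is achievability. Without privacy, one decodes successively at the corner points and time-shares between them. With privacy, the natural corner point gives Transmitter $l$ the rate $I(X_l;B|X_{l+1}\cdots X_L)-I(X_l;E|X_1\cdots X_{l-1})$, which may be negative. Earlier proofs therefore control all subsets of transmitters at once, through multi-user lemmas.

The scheme in \cite{chou} is built from point-to-point primitives, but its analysis relies on a distributed leftover hash lemma, a simultaneous approximation of min-entropies, distributed source coding with quantum side information, and a conversion of source codes into multiple-access codes. A second route combines a simultaneous decoder with a multi-user covering lemma. For two transmitters it was followed in \cite{cns}, with rate splitting, and in \cite{sen-cover}, with the telescoping method of \cite{cgb,cw}. The simultaneous decoder is due to Sen \cite{sen-joint}, and Wilde \cite{wilde} has recently given a streamlined account of it. For general $L$, both routes must also eliminate $L$ randomization rates from a system of exponentially many inequalities \cite{chou,ckv,xwc}.

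We use the regularization in the theorem to avoid these lemmas. Give \emph{one} transmitter a random wiretap codebook and let the others keep independent and identically distributed (i.i.d.) inputs. The effect on every output entropy is then a single-user question, and the answer is a minimum of two terms. Submodularity provides a randomization rate for which all the constraints involving that transmitter survive. The result is again a product input ensemble, now for a tensor power of the channel, so the step can be repeated with the next transmitter. After at most $L$ steps the inputs are, in terms of entropy, almost known to the receiver and almost independent of the environment. Independent point-to-point wiretap codes then finish the job.

The paper thus provides (i) a complete proof of \cite[Th.~1]{chou}, including the positive parts in the rate constraints and the maximum over messages in both criteria, from the two single-user facts in Lemma~\ref{lem:single}; and (ii) a description of the same region by one constraint per transmitter. The nested blocks make the method purely asymptotic, so it does not recover the one-shot bounds of \cite{cns,sen-cover}. The results of \cite{chou} on degradable channels are deduced there from the capacity formula, and we do not revisit them.

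Several ingredients have precedents. Lemma~\ref{lem:entropy} is a quantum form of an entropy formula that Bandemer, El~Gamal, and Kim \cite[Lemma~1]{bek} used in a converse. Our choice of the randomization rate is the usual inductive step behind Frank's sandwich theorem \cite{frank}; see \cite{xwc} for inductive elimination in the classical wiretap setting. Letting some transmitters send noise is cooperative jamming \cite{tekin}. Strengthening weak secrecy by a second layer of coding goes back to Maurer and Wolf \cite{mw}, and multi-letter rectangles go back to Ahlswede \cite{ahlswede}. The hybrid argument in Section~\ref{sec:outer} is the successive covering argument of \cite{cns}. What is new, to our knowledge, is to carry out each elimination step as an actual single-user code, so that no multi-user coding lemma is left to prove.

Sections~\ref{sec:notation} and \ref{sec:problem} fix the notation and the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} contains the single-user tools. Achievability is proved in Section~\ref{sec:achiev} and the converse in Section~\ref{sec:converse}. Section~\ref{sec:conclusion} concludes.

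\section{Notation} \label{sec:notation}

Alphabets and Hilbert space dimensions are finite, logarithms are in base $2$, and rates are non-negative. We write $[x]\triangleq\{1,\dots,\lceil x\rceil\}$, $[x]^+\triangleq\max(0,x)$, and $\cL\triangleq[L]$. For $\cS\subseteq\cL$, let $X_{\cS}\triangleq(X_l)_{l\in\cS}$, $R_{\cS}\triangleq\sum_{l\in\cS}R_l$, and $\cS^c\triangleq\cL\setminus\cS$. We abbreviate $\cS\cup\{l\}$ and $\cS\setminus\{l\}$ by $\cS+l$ and $\cS-l$. The symbols $H$ and $I$ denote von Neumann entropy and mutual information, and $\mathbf{1}$ is the identity operator. For a classical-quantum state $\rho_{XQ}$, the normalized state of $Q$ given $X=x$ is $\rho_Q^x$, and $\rho_{Q^n}^{x^n}\triangleq\bigotimes_{i=1}^n\rho_Q^{x_i}$. A set function $g$ is submodular if $g(\cS\cup\cT)+g(\cS\cap\cT)\leq g(\cS)+g(\cT)$ for all $\cS,\cT$, and supermodular if $-g$ is submodular.

\section{Problem Statement} \label{sec:problem}

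Let $\cN_{A'_{\cL}\to B}$ be a quantum channel whose input $A'_l$ belongs to Transmitter $l\in\cL$, and let $\mathcal{U}_{A'_{\cL}\to BE}$ be an isometric extension of it. The following two definitions are equivalent to those of \cite{chou}.

\begin{defn}
A code of length $n$ and rates $(R_l)_{l\in\cL}$ assigns a state $\phi_l(m_l)$ on $A_l'^n$, possibly mixed, to each $l\in\cL$ and $m_l\in[2^{nR_l}]$, and specifies a positive operator-valued measure (POVM) $(\Lambda_{m_{\cL}})$ on $B^n$. The message tuple $m_{\cL}$ produces the output $\omega^{m_{\cL}}_{B^nE^n}\triangleq\mathcal{U}^{\otimes n}\big(\bigotimes_{l}\phi_l(m_l)\big)$.
\end{defn}

\begin{defn}
The rates $(R_l)_{l\in\cL}$ are achievable if there are codes of every length $n$ with these rates, and states $\sigma_{E^n}$, such that
\begin{equation} \label{eq:criteria}
\max_{m_{\cL}}\Tr[(\mathbf{1}-\Lambda_{m_{\cL}})\omega^{m_{\cL}}_{B^n}]\to0
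\quad\text{and}\quad
\max_{m_{\cL}}\lVert\omega^{m_{\cL}}_{E^n}-\sigma_{E^n}\rVert_1\to0 .
\end{equation}
The closure of the set of achievable tuples is the private capacity region $\CP(\cN)$.
\end{defn}

An \emph{ensemble} for $\cN$ consists of independent random variables $X_l\sim p_{X_l}$ and signal states $\rho^{x_l}_{A'_l}$, $l\in\cL$. We identify it with the state
\[
\rho_{X_{\cL}BE}\triangleq\mathcal{U}\Big(\bigotimes_{l\in\cL}\sum_{x_l}p_{X_l}(x_l)\,|x_l\rangle\langle x_l|\otimes\rho^{x_l}_{A'_l}\Big),
\]
and define, for $\cS\subseteq\cL$,
\begin{align*}
g_\rho(\cS)&\triangleq I(X_{\cS};B|X_{\cS^c})_\rho=H(B|X_{\cS^c})_\rho-H(B|X_{\cL})_\rho,\\
h_\rho(\cS)&\triangleq I(X_{\cS};E)_\rho=H(E)_\rho-H(E|X_{\cS})_\rho,\\
f_\rho(\cS)&\triangleq g_\rho(\cS)-h_\rho(\cS).
\end{align*}

\section{Main results} \label{sec:main}

The first statement is the theorem to be reproved.

\begin{thm}[{\cite[Th.~1]{chou}}] \label{th1}
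Let $\cP(\cN)$ be the set of tuples $(R_l)_{l\in\cL}$ for which some ensemble $\rho$ for $\cN$ satisfies
\begin{equation} \label{eq:P}
R_{\cS}\leq[I(X_{\cS};B|X_{\cS^c})_\rho-I(X_{\cS};E)_\rho]^+,\quad\forall\cS\subseteq\cL .
\end{equation}
Then $\CP(\cN)=\cl\big(\bigcup_{n\geq1}\frac1n\cP(\cN^{\otimes n})\big)$.
\end{thm}

The proof passes through a second description, in which the receiver treats the other transmitters as noise and the environment is given their inputs.

\begin{thm} \label{th2}
Let $\cR(\cN)$ be the set of tuples $(R_l)_{l\in\cL}$ for which some ensemble $\rho$ for $\cN$ satisfies
\[
R_l\leq[I(X_l;B)_\rho-I(X_l;EX_{\cL-l})_\rho]^+,\quad\forall l\in\cL .
\]
Then $\CP(\cN)=\cl\big(\bigcup_{n\geq1}\frac1n\cR(\cN^{\otimes n})\big)$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Sections~\ref{sec:inner}, \ref{sec:outer}, and \ref{sec:converse} show, respectively, that for every $\cN$
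\begin{align}
\cP(\cN)&\subseteq\cl\Big(\bigcup\nolimits_{n}\tfrac1n\cR(\cN^{\otimes n})\Big), \label{eq:inc1}\\
\cR(\cN)&\subseteq\CP(\cN), \label{eq:inc2}\\
\CP(\cN)&\subseteq\cl\Big(\bigcup\nolimits_{n}\tfrac1n\cP(\cN^{\otimes n})\Big). \label{eq:inc3}
\end{align}
Also $\frac1t\CP(\cN^{\otimes t})\subseteq\CP(\cN)$: split $n$ channel uses into $\lfloor n/t\rfloor$ blocks of length $t$, and feed a fixed product state to the remaining uses. Applying \eqref{eq:inc1} and \eqref{eq:inc2} to all tensor powers of $\cN$, we obtain a cycle of inclusions between $\CP(\cN)$ and the two regularized regions.
\end{proof}

\section{Preliminary results} \label{sec:prelim}

This section concerns a single transmitter. Fix a classical-quantum state $\rho_{XQ}$ and integers $N=N(n)$ with $\frac1n\log N\to r>0$. Draw $X^n(1),\dots,X^n(N)$ independently from $p_X^{\otimes n}$, and set
\[
\bar\rho_{Q^n}\triangleq\frac1N\sum_{j=1}^N\rho_{Q^n}^{X^n(j)} .
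\]
Expectations are over this codebook. The only coding results that we quote are the two standard ones below.

\begin{lem} \label{lem:single}
(i) (Packing \cite{holevo,sw,hn}.) If $r<I(X;Q)$, there is a POVM $(\Lambda_j)_{j\in[N]}$, depending on the codebook, such that $\E\,\frac1N\sum_j\Tr[(\mathbf{1}-\Lambda_j)\rho_{Q^n}^{X^n(j)}]\to0$.

(ii) (Covering \cite{aw,devetak,cg}.) If $r>I(X;Q)$, then $\E\lVert\bar\rho_{Q^n}-\rho_Q^{\otimes n}\rVert_1\to0$.
\end{lem}

Together they determine the output entropy of a random codebook.

\begin{lem} \label{lem:entropy}
If $r\neq I(X;Q)$, then $\frac1nH(\bar\rho_{Q^n})$ converges in mean to $\min\{H(Q),\,H(Q|X)+r\}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:entropy}.
\end{proof}

\section{Achievability of Theorem \ref{th1}} \label{sec:achiev}

\subsection{Inner codes: proof of \eqref{eq:inc1}} \label{sec:inner}

Fix $(R_l)_{l\in\cL}\in\cP(\cN)$ and $\epsilon>0$. For $\cD\subseteq\cL$, call an ensemble $\rho$ for $\cN^{\otimes t}$ \emph{$\cD$-good} if
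\begin{equation} \label{eq:good}
H(X_l)_\rho\leq tR_l\quad\forall l\in\cD,
\qquad\text{and}\qquad
f_\rho(\cS)>t(R_{\cS}-\epsilon)\quad\forall\cS\supseteq\cD .
\end{equation}
Think of $\cD$ as the set of transmitters already encoded. We find a good ensemble for some $\cD$, enlarge $\cD$ by one element at a time, and read off \eqref{eq:inc1} when $\cD=\cL$. Throughout, $g_\rho$ is submodular, and $h_\rho$ is supermodular and non-decreasing (Lemma~\ref{lem:submodular} in Appendix~\ref{app:support}).

\smallskip
\textbf{Step 1}: \emph{For some $\cD$, there is a $\cD$-good ensemble.}

Let $\rho$ satisfy \eqref{eq:P}, and let $\cD$ minimize $f_\rho$ over all subsets of $\cL$. Define $\rho'$ by letting each $l\in\cD$ send its average state $\sum_{x_l}p_{X_l}(x_l)\rho^{x_l}_{A'_l}$, with $X_l$ constant. For $\cS\supseteq\cD$,
\begin{align*}
f_{\rho'}(\cS)&=I(X_{\cS\setminus\cD};B|X_{\cS^c})_\rho-h_\rho(\cS\setminus\cD)\\
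&\stackrel{(a)}{\geq}\big(g_\rho(\cS)-g_\rho(\cD)\big)-\big(h_\rho(\cS)-h_\rho(\cD)\big)\\
&=f_\rho(\cS)-f_\rho(\cD)\stackrel{(b)}{\geq}[f_\rho(\cS)]^+\geq R_{\cS},
\end{align*}
where $(a)$ uses the chain rule and the supermodularity of $h_\rho$, and $(b)$ uses $f_\rho(\cD)\leq f_\rho(\cS)$ and $f_\rho(\cD)\leq f_\rho(\emptyset)=0$. Hence $\rho'$ is $\cD$-good, with $t=1$.

\smallskip
\textbf{Step 2}: \emph{If there is a $\cD$-good ensemble and $l\notin\cD$, then there is a $(\cD+l)$-good ensemble.}

Let $\rho$ be $\cD$-good. After replacing $(\cN,R,\epsilon)$ by $(\cN^{\otimes t},tR,t\epsilon)$, we may assume $t=1$. Write $g=g_\rho$, $h=h_\rho$, and $u(\cS)\triangleq g(\cS)-R_{\cS}+\epsilon$. Then $u$ is submodular, and $h(\cS)<u(\cS)$ for all $\cS\supseteq\cD$. Let $\cF\triangleq\{\cS:\cD\subseteq\cS\subseteq\cL-l\}$.

\emph{Randomization rate.} For $\cS,\cT\in\cF$,
\begin{align*}
h(\cT+l)+h(\cS)&\leq h\big((\cS\cup\cT)+l\big)+h(\cS\cap\cT)\\
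&<u\big((\cS\cup\cT)+l\big)+u(\cS\cap\cT)\leq u(\cS+l)+u(\cT).
\end{align*}
Therefore
\[
\max_{\cT\in\cF}\big(h(\cT+l)-u(\cT)\big)<\min_{\cS\in\cF}\big(u(\cS+l)-h(\cS)\big).
\]
The right-hand side is positive, since $h(\cS)\leq h(\cS+l)<u(\cS+l)$. Choose $r>0$ strictly between the two sides, such that neither $r$ nor $R_l+r$ is one of the finitely many numbers $I(X_l;X_{\cT}Z)_\rho$ with $\cT\subseteq\cL-l$ and $Z\in\{B,E\}$. This choice and the inequality $h<u$ give
\begin{equation} \label{eq:sandwich}
\max\{h(\cS),\,h(\cS+l)-r\}<\min\{u(\cS),\,u(\cS+l)-r\},\quad\forall\cS\in\cF .
\end{equation}

\emph{New ensemble.} Let $N\triangleq\lfloor2^{nR_l}\rfloor$ and $K\triangleq\lceil2^{nr}\rceil$, and draw codewords $X_l^n(m,k)$, $m\in[N]$, $k\in[K]$, independently from $p_{X_l}^{\otimes n}$. The codebook defines an ensemble $\rho'$ for $\cN^{\otimes n}$, with variables $X'_{\cL}$, as follows. Each $j\neq l$ uses $n$ independent copies of its old variable and signal state, so $X'_j=X_j^n$. The variable $X'_l$ is uniform on $[N]$, and its value $m$ has the signal state $\frac1K\sum_k\rho_{A_l'^n}^{X_l^n(m,k)}$. For every codebook, $H(X'_j)\leq nR_j$ for all $j\in\cD+l$.

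\emph{New entropies.} Let $\cT\subseteq\cL-l$ and $Z\in\{B,E\}$. Apply Lemma~\ref{lem:entropy} with $X=X_l$ and $Q=X_{\cT}Z$, and subtract $H(X_{\cT})$. For the whole codebook, whose rate is $R_l+r$, this gives
\begin{equation} \label{eq:whole}
\tfrac1nH(Z^n|X'_{\cT})_{\rho'}\to\min\{H(Z|X_{\cT})_\rho,\;H(Z|X_{\cT+l})_\rho+R_l+r\}.
\end{equation}
For the $N$ identically distributed sub-codebooks of rate $r$, it gives, after averaging over $m$,
\begin{equation} \label{eq:sub}
\tfrac1nH(Z^n|X'_{\cT+l})_{\rho'}\to\min\{H(Z|X_{\cT})_\rho,\;H(Z|X_{\cT+l})_\rho+r\}.
\end{equation}
Both limits are in mean. Hence, for $\cS\in\cF$,
\begin{align*}
\lim\tfrac1n g_{\rho'}(\cS+l)&\stackrel{(a)}{\geq}\min\{g(\cS)+R_l,\,g(\cS+l)-r\}
=\min\{u(\cS),\,u(\cS+l)-r\}+R_{\cS+l}-\epsilon,\\
\lim\tfrac1n h_{\rho'}(\cS+l)&\stackrel{(b)}{\leq}\max\{h(\cS),\,h(\cS+l)-r\}.
\end{align*}
In $(a)$ we take $Z=B$, use \eqref{eq:whole} with $\cT=(\cS+l)^c$, and bound \eqref{eq:sub} with $\cT=\cL-l$ by $H(B|X_{\cL})_\rho+r$. In $(b)$ we take $Z=E$, bound \eqref{eq:whole} with $\cT=\emptyset$ by $H(E)_\rho$, and use \eqref{eq:sub} with $\cT=\cS$.

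Subtracting and using \eqref{eq:sandwich}, we get $\lim\frac1nf_{\rho'}(\cS+l)>R_{\cS+l}-\epsilon$ for all $\cS\in\cF$. The finitely many sets $\cS+l$ are exactly the supersets of $\cD+l$. So $\rho'$ is $(\cD+l)$-good with probability tending to one, and we fix one length $n$ and one codebook for which it is.

\smallskip
\textbf{Step 3}: \emph{Conclusion.}

Steps 1 and 2 yield an $\cL$-good ensemble $\rho$ for some $\cN^{\otimes t}$. Denote its outputs again by $B$ and $E$. For each $l\in\cL$,
\begin{align*}
I(X_l;B)-I(X_l;EX_{\cL-l})&=H(X_{\cL}|E)-H(X_{\cL-l}|E)-H(X_l|B)\\
&\stackrel{(a)}{\geq}H(X_{\cL}|E)-H(X_{\cL}|B)-\sum_{j\neq l}H(X_j)\\
&=f_\rho(\cL)-\sum_{j\neq l}H(X_j)\stackrel{(b)}{>}t(R_l-\epsilon),
\end{align*}
where $(a)$ uses subadditivity and the fact that $X_{\cL}$ is classical, and $(b)$ is \eqref{eq:good}. Thus $([R_l-\epsilon]^+)_{l\in\cL}\in\frac1t\cR(\cN^{\otimes t})$. Letting $\epsilon\to0$ proves \eqref{eq:inc1}.

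\subsection{Outer codes: proof of \eqref{eq:inc2}} \label{sec:outer}

Fix an ensemble $\rho$. Since $\CP(\cN)$ is closed, it suffices to treat tuples in which each $R_l$ is either zero or strictly less than $I(X_l;B)-I(X_l;EX_{\cL-l})$. A transmitter with $R_l=0$ sends its average state, and we trace out its variable. This preserves the strict inequalities of the others, so we may assume that they hold for all $l$. Choose $r_l>0$ with
\begin{equation} \label{eq:rl}
I(X_l;EX_{\cL-l})<r_l<I(X_l;B)-R_l .
\end{equation}

\subsubsection{Coding scheme}
Let $N_l\triangleq2\lceil2^{nR_l}\rceil$ and $K_l\triangleq\lceil2^{nr_l}\rceil$. Draw independent codebooks $\cC_l=(X_l^n(m_l,k))_{m_l\in[N_l],k\in[K_l]}$, each with independent codewords from $p_{X_l}^{\otimes n}$, and set $\phi_l(m_l)\triangleq\frac1{K_l}\sum_k\rho_{A_l'^n}^{X_l^n(m_l,k)}$. By \eqref{eq:rl}, Lemma~\ref{lem:single}(i) applies to $\rho_{X_lB}$ and $\cC_l$. Summing its POVM over $k$ gives a POVM $(\Lambda^l_{m_l})_{m_l}$ that depends on $\cC_l$ only. The receiver performs these $L$ measurements in turn, as in Lemma~\ref{lem:sequential}. Define
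\[
e_l(m_{\cL})\triangleq\Tr[(\mathbf{1}-\Lambda^l_{m_l})\omega^{m_{\cL}}_{B^n}],
\qquad
s(m_{\cL})\triangleq\lVert\omega^{m_{\cL}}_{E^n}-\rho_E^{\otimes n}\rVert_1 .
\]

\subsubsection{Average reliability}
Averaging over the other codebooks makes the other inputs i.i.d. Hence
\[
\bar e_l(m_l)\triangleq\E[e_l(m_{\cL})\mid\cC_l]=\frac1{K_l}\sum_k\Tr[(\mathbf{1}-\Lambda^l_{m_l})\rho_{B^n}^{X_l^n(m_l,k)}]
\]
does not depend on the other messages, and Lemma~\ref{lem:single}(i) gives
\begin{equation} \label{eq:avg-error}
\E\,\frac1{N_l}\sum_{m_l}\bar e_l(m_l)\to0 .
\end{equation}

\subsubsection{Average message indistinguishability}
Fix $m_{\cL}$. Let $\tau_l$ be the state of $E^n$ when each transmitter $j\leq l$ sends $\phi_j(m_j)$ and the others send i.i.d. inputs. Then $\tau_0=\rho_E^{\otimes n}$ and $\tau_L=\omega_{E^n}^{m_{\cL}}$. Write $Y\triangleq(X_1,\dots,X_{l-1})$ and
\[
\Delta(y^n)\triangleq\frac1{K_l}\sum_k\rho_{E^n}^{y^n,X_l^n(m_l,k)}-\rho_{E^n}^{y^n}.
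\]
The difference $\tau_l-\tau_{l-1}$ is an average of $\Delta$ over tuples of codewords of the first $l-1$ transmitters. Each such tuple is distributed as $Y^n$ and is independent of $\cC_l$. Thus
\[
\E\lVert\tau_l-\tau_{l-1}\rVert_1\stackrel{(a)}{\leq}\E\lVert\Delta(Y^n)\rVert_1
\stackrel{(b)}{=}\E\Big\lVert\frac1{K_l}\sum_k\rho_{Y^nE^n}^{X_l^n(m_l,k)}-\rho_{YE}^{\otimes n}\Big\rVert_1\stackrel{(c)}{\longrightarrow}0,
\]
where $(a)$ is the triangle inequality, $(b)$ holds because $Y$ is classical and independent of $X_l$, and $(c)$ follows from Lemma~\ref{lem:single}(ii), since $r_l>I(X_l;YE)$ by \eqref{eq:rl}. Summing over $l$ shows that $\E\,s(m_{\cL})$, which is the same for all $m_{\cL}$, tends to zero.

\subsubsection{Concentration and expurgation}
Fix $\delta>0$. The state $\omega^{m_{\cL}}_{B^nE^n}$ depends only on the independent codewords $X_j^n(m_j,k)$, $j\in\cL$, $k\in[K_j]$. Changing one codeword of Transmitter $j$ moves it by at most $2/K_j$ in trace norm. Apply McDiarmid's inequality (Lemma~\ref{lem:mcdiarmid}) to $s(m_{\cL})$, and to $e_l(m_{\cL})$ conditionally on $\cC_l$. By the union bound,
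\begin{equation} \label{eq:conc}
s(m_{\cL})\leq\E\,s(m_{\cL})+\delta
\quad\text{and}\quad
e_l(m_{\cL})\leq\bar e_l(m_l)+\delta
\quad\text{for all $l$ and $m_{\cL}$},
\end{equation}
except with probability at most
\[
(L+1)\Big(\prod\nolimits_jN_j\Big)\exp\Big(-\frac{\delta^2}{2\sum_jK_j^{-1}}\Big).
\]
This tends to zero, because each $K_j$ grows exponentially in $n$ and each $N_j$ at most exponentially.

By \eqref{eq:avg-error} and Markov's inequality, for all large $n$ there are codebooks that satisfy both \eqref{eq:conc} and $\frac1{N_l}\sum_{m_l}\bar e_l(m_l)\leq\delta$ for every $l$. Transmitter $l$ keeps the $\lceil2^{nR_l}\rceil$ messages with the smallest $\bar e_l$, all of which have $\bar e_l\leq2\delta$. Measurement outcomes that name a discarded message are reassigned arbitrarily. For large $n$, every remaining tuple has $s\leq2\delta$ and $e_l\leq3\delta$ for all $l$, so its error probability is at most $2L\sqrt{3\delta}$ by Lemma~\ref{lem:sequential}. Letting $\delta\to0$ slowly with $n$ gives \eqref{eq:criteria} with $\sigma_{E^n}=\rho_E^{\otimes n}$, and proves \eqref{eq:inc2}.

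\begin{rem}
Discarding bad message \emph{tuples}, as in \cite[Sec.~VI-B]{chou}, need not leave a product of message sets. This obstacle is discussed in \cite{ydh}, which also recalls that stochastic encoders remove it for classical channels without privacy. Here \eqref{eq:conc} allows each transmitter to expurgate on its own.
\end{rem}

\section{Converse of Theorem \ref{th1}} \label{sec:converse}

We prove \eqref{eq:inc3} by the usual argument. Take codes with rates $(R_l)_{l\in\cL}$ for which both quantities in \eqref{eq:criteria} are at most $\delta_n\to0$. Independent uniform messages $M_l$, with signal states $\phi_l(m_l)$, form an ensemble $\omega$ for $\cN^{\otimes n}$. The Holevo bound and Fano's inequality give $H(M_{\cL}|B^n)\leq1+\delta_nH(M_{\cL})=o(n)$. Every $\omega_{E^n}^{m_{\cL}}$, and hence their average, is within $\delta_n$ of $\sigma_{E^n}$, so Lemma~\ref{lem:fannes} gives $I(M_{\cL};E^n)\leq2(n\delta_n\log\dim E+1)=o(n)$. Consequently there is a positive sequence $\eta_n\to0$ such that, for all $\cS\subseteq\cL$,
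\begin{align*}
f_\omega(\cS)&=H(M_{\cS})-H(M_{\cS}|B^nM_{\cS^c})-I(M_{\cS};E^n)\\
&\geq nR_{\cS}-H(M_{\cL}|B^n)-I(M_{\cL};E^n)\geq n(R_{\cS}-\eta_n).
\end{align*}
Put $R'_l\triangleq[R_l-\eta_n]^+$. For each $\cS$, either $R'_{\cS}=0$ or $R'_{\cS}\leq R_{\cS}-\eta_n\leq\frac1nf_\omega(\cS)$. Hence $(R'_l)_{l\in\cL}\in\frac1n\cP(\cN^{\otimes n})$, and \eqref{eq:inc3} follows as $n\to\infty$.

\section{Concluding remarks} \label{sec:conclusion}

In this proof, the interaction between the rate constraints is settled by the scalar inequality \eqref{eq:sandwich}, and each use of a coding lemma involves one codebook. We never used that $\mathcal{U}$ is an isometry, so Theorems~\ref{th1} and \ref{th2} hold for any channel from $A'_{\cL}$ to a receiver $B$ and an eavesdropper $E$. When $E$ is trivial, Section~\ref{sec:achiev} shows that the polymatroid of any product ensemble in \cite{winter} is achievable without time sharing or rate splitting. The price is up to $L+1$ nested layers of blocks, which makes the construction unsuitable for good finite-length bounds.

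\appendices

\section{Proof of Lemma \ref{lem:entropy}} \label{app:entropy}

If $r>I(X;Q)$, the minimum is $H(Q)$, and the claim follows from Lemma~\ref{lem:single}(ii) and Lemma~\ref{lem:fannes}. If $r<I(X;Q)$, the minimum is $H(Q|X)+r$. For a fixed codebook and a uniform index $J\in[N]$,
\[
\frac1nH(\bar\rho_{Q^n})=\frac1nI(J;Q^n)+\frac1{nN}\sum_{j=1}^N\sum_{i=1}^nH\big(\rho_Q^{X_i(j)}\big).
\]
The last term is an average of $nN$ bounded i.i.d. variables with mean $H(Q|X)$, so it converges in mean to $H(Q|X)$. Let $P_e$ be the average error of the POVM in Lemma~\ref{lem:single}(i). By the Holevo bound and Fano's inequality, $(1-P_e)\log N-1\leq I(J;Q^n)\leq\log N$. Since $\E P_e\to0$, the first term converges in mean to $r$.

\section{Supporting lemmas} \label{app:support}

\begin{lem} \label{lem:submodular}
For every ensemble $\rho$, the function $g_\rho$ is submodular, and $h_\rho$ is supermodular and non-decreasing.
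\end{lem}
\begin{proof}
For $Z\in\{B,E\}$, independence gives $H(Z|X_{\cS})=H(ZX_{\cS})-\sum_{l\in\cS}H(X_l)$. By strong subadditivity, this is submodular and non-increasing in $\cS$. Submodularity is preserved under $\cS\mapsto\cS^c$, so the claims follow from the definitions of $g_\rho$ and $h_\rho$.
\end{proof}

The next lemma is a standard form of gentle measurement; compare \cite{winter}.

\begin{lem} \label{lem:sequential}
Given POVMs $(\Lambda^l_{m_l})_{m_l}$, $l\in\cL$, let $V_{m_{\cL}}\triangleq(\Lambda^L_{m_L})^{1/2}\cdots(\Lambda^1_{m_1})^{1/2}$. Then $\Lambda_{m_{\cL}}\triangleq V_{m_{\cL}}^\dagger V_{m_{\cL}}$ is a POVM, and for every state $\omega$,
\[
\Tr[(\mathbf{1}-\Lambda_{m_{\cL}})\omega]\leq2\sum_{l}\sqrt{\Tr[(\mathbf{1}-\Lambda^l_{m_l})\omega]} .
\]
\end{lem}
\begin{proof}
Summing over $m_L,\dots,m_1$ in turn gives $\sum_{m_{\cL}}\Lambda_{m_{\cL}}=\mathbf{1}$. Write $V=V_{m_{\cL}}$ and $V_l=(\Lambda^l_{m_l})^{1/2}$, so that $\mathbf{1}-V=\sum_lV_L\cdots V_{l+1}(\mathbf{1}-V_l)$. In the Hilbert--Schmidt norm,
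\[
1-\lVert V\sqrt\omega\rVert_2^2\leq2\big(1-\lVert V\sqrt\omega\rVert_2\big)\leq2\lVert(\mathbf{1}-V)\sqrt\omega\rVert_2\leq2\sum_l\lVert(\mathbf{1}-V_l)\sqrt\omega\rVert_2 .
\]
Finally, $(\mathbf{1}-V_l)^2\leq\mathbf{1}-V_l^2$.
\end{proof}

\begin{lem}[Fannes--Audenaert \cite{audenaert}, weak form] \label{lem:fannes}
States $\alpha,\beta$ in dimension $d$ satisfy $|H(\alpha)-H(\beta)|\leq\lVert\alpha-\beta\rVert_1\log d+1$.
\end{lem}

\begin{lem}[McDiarmid \cite{mcdiarmid}] \label{lem:mcdiarmid}
Let $W$ be a real function of finitely many independent random variables, and suppose that changing the $i$th variable changes $W$ by at most $c_i$. Then $\mathbb{P}[W>\E W+\delta]\leq\exp(-2\delta^2/\sum_ic_i^2)$ for all $\delta>0$.
\end{lem}

\end{document}
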